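\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title[Averaged pair correlation: an elementary proof]{Averaged pair correlation for quadratic polynomials mod 1: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marklof and Yesha showed that, for Diophantine $\alpha$, the points $(j-\alpha)^2/(2N)$ mod $1$, $1\le j\le N$, have Poisson pair correlation on average over $M\le N\le M+M^\eta$, with a power saving, provided $\eta$ is close to one. Their argument passes through theta sums and an effective Ratner theorem. We give a short, self-contained and elementary proof of this result, in a larger range of $\eta$. The pairs are counted directly, as solutions of a congruence modulo the difference of their indices. The only tools are Dirichlet's approximation theorem and Kloosterman's fourth moment argument. If Weil's bound is admitted, the method reaches every $\eta>1/2$.
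\end{abstract}


\maketitle

\section{Introduction}

Let $\varphi$ be a real polynomial of degree at least two, and place the points $\varphi(1),\dots,\varphi(N)$ on the circle $\R/\Z$. Barring arithmetic obstructions, they are expected to resemble independent random points on the scale $1/N$ of their mean spacing. A basic test of this prediction is the \emph{pair correlation measure}
\[
R_{2,N}(A;\varphi)=\frac1N\,\#\bigl\{1\le i\ne j\le N:\ \varphi(i)-\varphi(j)\in N^{-1}A+\Z\bigr\},
\]
where $A\subset\R$ is a bounded interval. For a Poisson process of intensity one, the corresponding quantity is the length $|A|$.

Rudnick and Sarnak \cite{RS} obtained the limit $|A|$ for $\varphi(z)=\xi z^k$, $k\ge2$, and almost every $\xi$. For $k=2$, a recent preprint of Hille \cite{Hille} treats every irrational $\xi$ of irrationality exponent less than three. Polynomials that vary with $N$ occur as eigenphases of integrable quantum maps, where Poisson statistics are predicted by the Berry--Tabor conjecture \cite{BT}. In this setting Zelditch \cite{Zelditch} proved convergence on average over $N$, for almost all values of the parameters. Marklof and Yesha \cite{MY} replaced ``almost all'' by an explicit condition for the family
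\begin{equation}\label{eq:phi}
\varphi_N(z)=\frac{(z-\alpha)^2}{2N}.
\end{equation}

Write $\|x\|$ for the distance from $x$ to the nearest integer. We call $\alpha$ \emph{Diophantine of type $\kappa$} if, for some $C>0$,
\begin{equation}\label{eq:dio}
\|n\alpha\|>Cn^{1-\kappa}\qquad\text{for all integers } n\ge1.
\end{equation}
This forces $\kappa\ge2$.

\begin{thm}[Marklof--Yesha {\cite[Theorem 1.4]{MY}}]\label{thm:MY}
Let $\alpha$ be Diophantine of type $\kappa$, and let $\max\bigl(\frac{17}{18},1-\frac2{9\kappa}\bigr)<\eta\le1$. Then there is $s=s(\kappa,\eta)>0$ such that every bounded interval $A\subset\R$ satisfies
\begin{equation}\label{eq:main}
\frac1{M^\eta}\sum_{M\le N\le M+M^\eta}R_{2,N}(A;\varphi_N)=|A|+O\bigl(M^{-s}\bigr)\qquad(M\to\infty).
\end{equation}
\end{thm}

The proof in \cite{MY} expresses a smoothed pair correlation function through Jacobi theta sums, controls these in the cusp, and applies an equidistribution theorem on a Heisenberg manifold. The latter is derived from Str\"ombergsson's effective Ratner theorem for $\mathrm{SL}(2,\R)\ltimes\R^2$ \cite{Str}. Our purpose is to replace all of these steps by a direct count, which gives the following.

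\begin{thm}\label{thm:main}
Let $\alpha$ be Diophantine of type $\kappa$, and let $1-\frac1{4\kappa}<\eta\le1$. Then \eqref{eq:main} holds for every bounded interval $A\subset\R$ and every
\[
0<s<\min\Bigl(\frac1{\kappa^2},\ \frac1{8\kappa},\ \eta-1+\frac1{4\kappa}\Bigr).
\]
The implied constant depends only on $\alpha,\kappa,\eta,s$ and $A$.
\end{thm}

Since $\frac14>\frac29$, this contains Theorem \ref{thm:MY}. The idea is to take the difference $q=i-j$, rather than $N$, as the modulus. The condition on the pair $(i,j)$ then becomes $mN\equiv r \pmod q$, where $r$ takes boundedly many values and these are \emph{independent of $N$}. Averaging over $N$ therefore amounts to counting the points of a fixed modular hyperbola in a box. No smoothing is needed, and beyond basic arithmetic we quote only Dirichlet's approximation theorem and the divisor bound.

The individual tools are classical. Heath-Brown \cite{HB} and Truelsen \cite{Truelsen} related the pair correlation of $\xi n^2$ to congruences $xy\equiv r$; their modulus is the denominator of a rational approximation to $\xi$. Counting points on modular hyperbolas by Kloosterman sums is a standard method, surveyed in \cite{Shp}, and these sums also underlie the proof in \cite{Str}. We need only the exponent $3/4$, which goes back to Kloosterman \cite{Kl}, and we include a proof valid for all moduli.

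In Appendix \ref{app:short}, which is not needed for Theorem \ref{thm:main}, we use Weil's bound to extend \eqref{eq:main} to all $\eta\in(\frac12,1]$, whatever the value of $\kappa$. We do not address the question, raised in \cite{MY}, of removing the average altogether.

\section{Outline of the proof: Reduction to a congruence}\label{sec:outline}

Fix $\alpha$, $\kappa$ and $A$. Implied constants may depend on these and on $\epsilon$, an arbitrarily small positive number that may change from line to line. We write $\tau$, $\phi$ and $\mu$ for the divisor, Euler and M\"obius functions.

Let $P_N(A)$ be the number of pairs $1\le j<i\le N$ with $\varphi_N(i)-\varphi_N(j)\in N^{-1}A+\Z$, so that
\begin{equation}\label{eq:RP}
N\,R_{2,N}(A;\varphi_N)=P_N(A)+P_N(-A).
\end{equation}
Put $i=j+q$. By \eqref{eq:phi} we have $N(\varphi_N(i)-\varphi_N(j))=qj-q\alpha+q^2/2$. Hence the pair is counted if and only if, for some $m\in\Z$, the integer $r=qj+mN$ belongs to
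\[
A_q=\Z\cap\bigl(A+q\alpha-q^2/2\bigr).
\]
For $N>|A|$ there is at most one such $m$. Note that $\#A_q\ll1$, and that $r\ll q^2$ for $r\in A_q$.

We now eliminate $j=(r-mN)/q$. It is an integer exactly when $mN\equiv r\pmod q$, and it satisfies $1\le j\le N-q$ exactly when $m$ lies in
\begin{equation}\label{eq:J}
J_N(q,r)=\Bigl\{m\in\Z:\ \frac{r+q^2}{N}-q\le m\le\frac{r-q}{N}\Bigr\}.
\end{equation}
This set is empty for $q\ge N$. Thus, for $N>|A|$,
\begin{equation}\label{eq:identity}
P_N(A)=\sum_{q\ge1}\ \sum_{r\in A_q}\#\bigl\{m\in J_N(q,r):\ mN\equiv r\ (\mathrm{mod}\ q)\bigr\}.
\end{equation}

Let $q\,\sigma(q,r)$ denote the number of points on the hyperbola
\[
\cH=\bigl\{(x,y)\in(\Z/q\Z)^2:\ xy=r\bigr\}.
\]
For $d\mid q$ there are $\phi(q/d)$ residues $x$ with $\gcd(x,q)=d$. Each of them gives $d$ points if $d\mid r$, and none otherwise. Therefore
\begin{equation}\label{eq:sigma}
\sigma(q,r)=\sum_{d\mid\gcd(q,r)}\frac{\phi(q/d)}{q/d}=\sum_{d\mid\gcd(q,r)}\ \sum_{k\mid (q/d)}\frac{\mu(k)}{k},
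\end{equation}
and in particular $0<\sigma(q,r)\le\tau(q)$.

Two propositions evaluate the average of \eqref{eq:identity} over $N$. The first says that $\cH$ is evenly distributed in boxes. It does not involve $\alpha$.

\begin{prop}\label{prop:box}
Let $q\ge1$ and $r$ be integers, and let $I,J$ be finite sets of consecutive integers. The number of $(x,y)\in I\times J$ with $xy\equiv r\pmod q$ is
\[
\frac{\#I\,\#J}{q}\,\sigma(q,r)+O\Bigl(\Bigl(1+\frac{\#I}q\Bigr)\Bigl(1+\frac{\#J}q\Bigr)\,q^{3/4+\epsilon}\gcd(q,r)^{1/4}\Bigr).
\]
\end{prop}

The second says that the densities $\sigma(q,r)$ have the Poisson value on average.

\begin{prop}\label{prop:mean}
For $X\ge1$,
\[
\sum_{q\le X}\ \sum_{r\in A_q}\sigma(q,r)=|A|X+O\bigl(X^{1-1/\kappa^2+\epsilon}\bigr).
\]
\end{prop}

We prove these in Sections \ref{sec:background} and \ref{sec:mean}, and insert them into \eqref{eq:identity} in Section~\ref{sec:proof}.

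\section{Background on modular hyperbolas}\label{sec:background}

We use the divisor bound $\tau(q)\ll q^\epsilon$ and the inequality $\phi(q)\ge q/\tau(q)$, which follows from $q=\sum_{d\mid q}\phi(d)$. Since $\gcd(a,q)\le\sum_{d\mid q,\ d\mid a}d$, we also have, for $X\ge1$,
\begin{equation}\label{eq:gcdsum}
\sum_{1\le a\le X}\gcd(a,q)\le X\tau(q),\qquad \sum_{1\le a\le X}\frac{\gcd(a,q)}a\le\tau(q)(1+\log X).
\end{equation}

\subsection{Kloosterman sums}

Write $e_q(x)=\exp(2\pi ix/q)$, let $\bar t$ be the inverse of $t$ modulo $q$, and put
\[
S(a,b;q)=\sum_{t\in(\Z/q\Z)^\times}e_q(at+b\bar t\,).
\]

\begin{lem}[cf.\ Kloosterman \cite{Kl}]\label{lem:kl}
For all integers $a,b$ and $q\ge1$,
\[
|S(a,b;q)|^4\le2\,\tau(q)^3q^3\gcd(a,b,q).
\]
\end{lem}

\begin{proof}
By orthogonality, $\sum_{a,b\bmod q}|S(a,b;q)|^4=q^2E$, where $E$ is the number of solutions in units of $\Z/q\Z$ to
\[
t_1+t_2=t_3+t_4,\qquad \bar t_1+\bar t_2=\bar t_3+\bar t_4 .
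\]
Multiplying the second equation by $t_1t_2t_3t_4$ and substituting $t_4=t_1+t_2-t_3$ gives
\[
(t_1+t_2)(t_1-t_3)(t_2-t_3)=0 .
\]
Call the three factors $u,v,w$. As $2t_1=u+v-w$, each triple $(u,v,w)$ arises from at most two solutions. Given $u$ and $v$, there are $\gcd(uv,q)\le\gcd(u,q)\gcd(v,q)$ residues $w$ with $uvw=0$. So $E\le2q^2\tau(q)^2$ by \eqref{eq:gcdsum}.

Now fix $a,b$. We have $S(at,b\bar t;q)=S(a,b;q)$ for every unit $t$. The pair $(at,b\bar t\,)$ determines $t$ modulo $q/\gcd(a,q)$ and modulo $q/\gcd(b,q)$, hence modulo $q/\gcd(a,b,q)$. There are therefore at least $\phi(q)/\gcd(a,b,q)$ distinct such pairs, and
\[
\frac{\phi(q)}{\gcd(a,b,q)}\,|S(a,b;q)|^4\le q^2E\le2q^4\tau(q)^2 .
\]
It remains to use $\phi(q)\ge q/\tau(q)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:box}}

\begin{proof}
Put $K(a,b)=\sum_{(x,y)\in\cH}e_q(ax+by)$ and $\hat I(a)=\sum_{x\in I}e_q(-ax)$, and define $\hat J$ in the same way. By orthogonality, the number in question is
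\begin{equation}\label{eq:fourier}
\frac1{q^2}\sum_{-q/2<a,b\le q/2}\hat I(a)\hat J(b)K(a,b).
\end{equation}
The term $a=b=0$ is the stated main term.

For each unit $t$, the map $(x,y)\mapsto(tx,\bar ty)$ permutes $\cH$. Averaging over $t$ gives
\[
K(a,b)=\frac1{\phi(q)}\sum_{(x,y)\in\cH}S(ax,by;q).
\]
For $(x,y)\in\cH$, a common divisor of $ax$, $by$ and $q$ also divides $ar$ and $br$, so $\gcd(ax,by,q)\le\gcd(a,b,q)\gcd(q,r)$. Since $\#\cH/\phi(q)\le\tau(q)^2$, Lemma \ref{lem:kl} yields
\[
K(a,b)\ll q^{3/4+\epsilon}\gcd(q,r)^{1/4}\gcd(a,b,q)^{1/4}.
\]
Summing a geometric series gives $|\hat I(a)|\le q/(2|a|)$ for $0<|a|\le q/2$. Hence $|\hat I(a)|\le(q+\#I)/(1+|a|)$ throughout \eqref{eq:fourier}, and likewise for $\hat J$. The terms with $(a,b)\ne(0,0)$ now give the stated error, because by symmetry and \eqref{eq:gcdsum}
\[
\sum_{\substack{|a|,|b|\le q/2\\ (a,b)\ne(0,0)}}\frac{\gcd(a,b,q)}{(1+|a|)(1+|b|)}\ll\log(2q)\sum_{1\le a\le q}\frac{\gcd(a,q)}a\ll q^\epsilon.\qedhere
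\]
\end{proof}

\section{The average density}\label{sec:mean}

\subsection{Common divisors of \texorpdfstring{$q$ and $r$}{q and r}}

The Diophantine condition enters only through the next two lemmas.

\begin{lem}\label{lem:gcd}
If $r\in A_q$, then $\gcd(q,r)\ll q^{1-1/\kappa}$.
\end{lem}

\begin{proof}
Let $g=\gcd(q,r)$. Multiplying $r-q\alpha+q^2/2\ll1$ by $2/g$ gives $\|(2q/g)\alpha\|\ll1/g$. By \eqref{eq:dio} we obtain $(q/g)^{1-\kappa}\ll1/g$, that is, $g^\kappa\ll q^{\kappa-1}$.
\end{proof}

\begin{lem}\label{lem:count}
Uniformly for integers $d,k\ge1$ and real $X\ge d$,
\[
\#\bigl\{(q,r):\ 1\le q\le X,\ r\in A_q,\ dk\mid q,\ d\mid r\bigr\}=\frac{|A|X}{d^2k}+O\bigl((X/d)^{1-1/\kappa}\bigr).
\]
\end{lem}

\begin{proof}
Put $T=X/d$ and $\theta=k(\alpha-d/2)$. For $q=dkn$ we must count the integers $r/d$ in $d^{-1}A+kn\alpha-d(kn)^2/2$. Since $(kn)^2\equiv kn\pmod2$, this interval is an integer translate of $d^{-1}A+n\theta$. The left-hand side therefore equals
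\begin{equation}\label{eq:rotation}
\sum_{1\le n\le T/k}\#\bigl(\Z\cap(d^{-1}A+n\theta)\bigr).
\end{equation}

We estimate this by the usual block argument for rotations (cf.\ \cite[Ch.~2, \S3]{KN}). Let $Q=T^{1-1/\kappa}\ge1$. Dirichlet's theorem provides coprime integers $a,b$ with $1\le b\le Q$ and $|b\theta-a|\le1/Q$. Then $\|2bk\alpha\|\le2/Q$, so \eqref{eq:dio} gives
\[
bk\gg Q^{1/(\kappa-1)}=T^{1/\kappa}.
\]
For every bounded interval $B$,
\[
\sum_{0\le t<b}\#\bigl(\Z\cap(B+ta/b)\bigr)=\#\bigl(b^{-1}\Z\cap B\bigr)=b|B|+O(1).
\]
Here $|t\theta-ta/b|\le1/Q\le1/b$. Lengthening or shortening $B$ by $1/b$ at each end, we see that the sum is still $b|B|+O(1)$ when $ta/b$ is replaced by $t\theta$. So any $b$ consecutive terms of \eqref{eq:rotation} add up to $b|A|/d+O(1)$. The sum consists of $\lfloor T/(bk)\rfloor$ such blocks and fewer than $b$ further terms, each $O(1)$. It thus equals
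\[
\frac{|A|T}{dk}+O\Bigl(\frac T{bk}+b\Bigr)=\frac{|A|X}{d^2k}+O\bigl(T^{1-1/\kappa}\bigr).\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:mean}}

\begin{proof}
By Lemma \ref{lem:gcd} there is $D\asymp X^{1-1/\kappa}$, with $1\le D\le X$, such that $\gcd(q,r)\le D$ whenever $q\le X$ and $r\in A_q$. Insert \eqref{eq:sigma}, change the order of summation and apply Lemma \ref{lem:count}:
\[
\sum_{q\le X}\sum_{r\in A_q}\sigma(q,r)=\sum_{d\le D}\sum_{k\le X}\frac{\mu(k)}k\Bigl(\frac{|A|X}{d^2k}+O\bigl((X/d)^{1-1/\kappa}\bigr)\Bigr).
\]
As $\sum_{d\ge1}d^{-2}\sum_{k\ge1}\mu(k)k^{-2}=1$, the right-hand side is
\[
|A|X+O\bigl(X/D+X^{1-1/\kappa}D^{1/\kappa}\log(2X)\bigr).
\]
Both error terms are $O(X^{1-1/\kappa^2+\epsilon})$, since $\kappa\ge2$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first sum over a block $I=\{M,\dots,M+H-1\}$, where $M>|A|$ and $1\le H\le M$ are integers. Only $q\le2M$ contribute to \eqref{eq:identity}. Fix such a $q$, and fix $r\in A_q$.

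Since $r\ll q^2$ and $|N^{-1}-M^{-1}|\le H/M^2$, the two endpoints in \eqref{eq:J} move by $O(qH/M)$ as $N$ runs through $I$. At $N=M$, the upper one minus the lower one is $q(1-q/M)+O(1)$. Hence there are sets $J^\pm$ of consecutive integers, possibly empty and independent of $N\in I$, such that
\[
J^-\subset J_N(q,r)\subset J^+,\qquad \#J^\pm=q\,w(q)+O(1+qH/M),
\]
where $w(q)=\max(0,1-q/M)$. Apply Proposition \ref{prop:box} to $I\times J^-$ and $I\times J^+$. Using $\#J^\pm\ll q$, $1+H/q\ll M/q$ and $\sigma(q,r)\le\tau(q)$, we obtain
\begin{multline}\label{eq:onepair}
\sum_{N\in I}\#\bigl\{m\in J_N(q,r):\ mN\equiv r\ (\mathrm{mod}\ q)\bigr\}\\
=H\,w(q)\,\sigma(q,r)+O\Bigl(M^\epsilon\Bigl(\frac Hq+\frac{H^2}M+M\Bigl(\frac{\gcd(q,r)}q\Bigr)^{1/4}\Bigr)\Bigr).
\end{multline}

Now sum over $q\le2M$ and the $O(1)$ elements $r\in A_q$. By Lemma \ref{lem:gcd} we have $\gcd(q,r)/q\ll q^{-1/\kappa}$, so the errors add up to $O(M^\epsilon(H^2+M^{2-1/(4\kappa)}))$. By Proposition \ref{prop:mean}, the main terms add up to
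\[
\frac HM\int_1^M\sum_{q\le X}\sum_{r\in A_q}\sigma(q,r)\,dX=\frac{|A|HM}2+O\bigl(HM^{1-1/\kappa^2+\epsilon}\bigr).
\]
By \eqref{eq:identity}, this evaluates $\sum_{N\in I}P_N(A)$, and the same estimate holds for $-A$. All terms in \eqref{eq:RP} are non-negative, and $N^{-1}=M^{-1}(1+O(H/M))$ for $N\in I$. Therefore
\begin{equation}\label{eq:block}
\sum_{N\in I}R_{2,N}(A;\varphi_N)=|A|H+O\Bigl(M^\epsilon\Bigl(\frac{H^2}M+HM^{-1/\kappa^2}+M^{1-1/(4\kappa)}\Bigr)\Bigr).
\end{equation}

Finally, let $M$ be any large real number and put $H_0=M^{1-1/(8\kappa)}$. Split the $M^\eta+O(1)$ integers of $[M,M+M^\eta]$ into $O(1+M^\eta/H_0)$ blocks of at most $H_0$ consecutive integers. Each block starts in $[M,2M]$, and \eqref{eq:block} applies to it. Adding up and dividing by $M^\eta$, we find that the left-hand side of \eqref{eq:main} is
\[
|A|+O\Bigl(M^\epsilon\bigl(M^{-1/(8\kappa)}+M^{-1/\kappa^2}+M^{1-1/(4\kappa)-\eta}\bigr)\Bigr).\qedhere
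\]
\end{proof}

\appendix

\section{Shorter averages}\label{app:short}

The range of $\eta$ in Theorem \ref{thm:main} depends on $\kappa$ only because we applied the worst-case bound for $\gcd(q,r)$ to every pair $(q,r)$. Here we treat the pairs with a large common divisor separately. We also replace Lemma \ref{lem:kl} by Weil's bound \cite[Corollary 11.12]{IK}: for all integers $a,b$ and $q\ge1$,
\begin{equation}\label{eq:weil}
|S(a,b;q)|\le\tau(q)\,q^{1/2}\gcd(a,b,q)^{1/2}.
\end{equation}

\begin{thm}
Let $\alpha$ be Diophantine of type $\kappa$, let $\frac12<\eta\le1$, and put $\delta=\min\bigl(\frac1{\kappa^2},\frac16,\frac{2\eta-1}3\bigr)$. Then \eqref{eq:main} holds for every bounded interval $A\subset\R$ and every $0<s<\delta$.
\end{thm}

\begin{proof}
With \eqref{eq:weil}, the proof of Proposition \ref{prop:box} gives $q^{1/2+\epsilon}\gcd(q,r)^{1/2}$ in place of $q^{3/4+\epsilon}\gcd(q,r)^{1/4}$. So \eqref{eq:onepair} holds with the exponent $1/2$ in place of $1/4$. Summed over the pairs $(q,r)$ with $\gcd(q,r)\le M^\delta$, its error is $O(M^\epsilon(H^2+M^{(3+\delta)/2}))$.

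Now consider the pairs with $q\le 2M$, $r\in A_q$ and $\gcd(q,r)=g$, for a given $g>M^\delta$. By Lemma \ref{lem:gcd} there are none unless $g\le2M$ and $g/M\ll M^{-1/\kappa}$. By Lemma \ref{lem:count} with $d=g$, $k=1$ and $X=2M$, their number is
\[
\ll\frac Mg\Bigl(\frac1g+\Bigl(\frac gM\Bigr)^{1/\kappa}\Bigr)\ll\frac{M^{1-\delta}}g .
\]
For such a pair, the congruence $mN\equiv r\pmod q$ is soluble in $m$ only if $\gcd(N,q)\mid r$, and then it has $\gcd(N,q)=\gcd(N,g)$ solutions modulo $q$. As $\#J_N(q,r)\le q$, the left-hand side of \eqref{eq:onepair} is at most $\sum_{N\in I}\gcd(N,g)$, while its main term is at most $H\tau(q)$. By \eqref{eq:gcdsum}, the total error from all $g>M^\delta$ is therefore
\[
\ll M^{1-\delta+\epsilon}\sum_{N\in I}\ \sum_{g\le2M}\frac{\gcd(N,g)}g\ll HM^{1-\delta+\epsilon}.
\]

The main terms are summed as in Section \ref{sec:proof}, and \eqref{eq:block} becomes
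\[
\sum_{N\in I}R_{2,N}(A;\varphi_N)=|A|H+O\Bigl(M^\epsilon\Bigl(\frac{H^2}M+HM^{-\delta}+M^{(1+\delta)/2}\Bigr)\Bigr).
\]
Splitting $[M,M+M^\eta]$ into blocks as before, now with $H_0=M^{3/4}$, we obtain \eqref{eq:main} with an error
\[
\ll M^\epsilon\bigl(M^{-\delta}+M^{-1/4+\delta/2}+M^{(1+\delta)/2-\eta}\bigr)\ll M^{-\delta+\epsilon}.\qedhere
\]
\end{proof}

\end{document}
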